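\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}

\begin{document}

\begin{center}
{\Large\bf The Cauchy problem with data on an algebraic cone\\[1mm]
and Fischer division of entire functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $P$ be any nonconstant homogeneous polynomial and let
$P^*(\partial)$ be the differential operator with conjugate
coefficients. A theorem of Cauchy-Kovalevskaya type is proved for
data on the cone $P=0$, whatever its singularities. It applies to
every linear holomorphic operator whose principal part at the vertex
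is close to $P^*(\partial)$, with arbitrary lower order terms. By
duality, if $R$ is any polynomial with leading form $P$, then every
entire function is uniquely representable as $Rq+v$ with $q,v$ entire
and $P^*(\partial)v=0$. The case $R=P-1$ settles a conjecture studied
by Khavinson and Shapiro and by Aldaz and Render. The decomposition
increases neither order nor type, and it has a local counterpart
extending the Weierstrass division theorem. The proofs rest on a
maximum principle in which the point of contact and the gradient at
this point occupy similar positions relative to semialgebraic sets.
\end{abstract}

\noindent MSC classes: 35A10, 32A15, 32B05, 14P10, 03H05

\section{Introduction and motivation}

Throughout, $P$ is a nonzero homogeneous polynomial of degree $k\ge1$
on $\oC^n$, and an asterisk on a polynomial denotes conjugation of
its coefficients. Let $R$ be a polynomial with leading form $P$. It
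follows from Fischer's theorem~\cite{F} that each polynomial $f$ has
a unique representation
\begin{equation}
f=Rq+v,\qquad P^*(\partial)v=0,
\label{fischer}
\end{equation}
with polynomials $q$ and $v$. We are concerned with the extension
of~\eqref{fischer} to entire functions. For $R=P$ it was obtained by
Shapiro~\cite{Sh}. The first nonhomogeneous case is the subject of
the following conjecture, recorded in~\cite{AR1}: {\it the operator
$q\mapsto P^*(\partial)((P-1)q)$ is a bijection of the space of
entire functions.} For $P=z_1^2+\dots+z_n^2$ this is the Dirichlet
problem with entire data on a sphere. (The question in which
$P^*(\partial)$ is replaced by $R^*(\partial)$, see~\cite{MY}, is a
different one and is not considered here.)

Apart from special polynomials, the known results restrict the growth
of $f$. Khavinson and Shapiro~\cite{KS} treated a restricted class of
entire functions, under a condition on $P$ and assuming uniqueness.
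The best general results known to us are those of Aldaz and
Render~\cite{AR1,AR2}. They start from an inequality
\begin{equation}
\|Pq\|\ge c\,m^{\tau/2}\|q\|
\label{KSb}
\end{equation}
for the Fischer norms of homogeneous polynomials $q$ of degree $m$.
If $R-P$ has degree $\beta$, they obtain~\eqref{fischer} for
functions of order $\varrho$ with $\varrho(k-\tau)<2(k-\beta)$, and
uniqueness under a similar condition. For $n>1$ one necessarily has
$\tau\le k-1$, so this method cannot reach all entire functions.

The same obstacle appears in the mixed Cauchy problem
\begin{equation}
Lu=f,\qquad \text{$u-g$ is divisible by $P$},
\label{cauchy}
\end{equation}
where $L$ has principal part $P^*(\partial)$. For $P=z_1^k$ this is
the Cauchy-Kovalevskaya problem, and for a monomial it is the Goursat
problem (\cite{H}, Sec.~5.1). In both cases all lower order terms are
allowed. Ebenfelt and Shapiro~\cite{ES1,ES2} considered general $P$,
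but their use of~\eqref{KSb} limits the order of these terms to
$(k+\tau)/2$; see the account in~\cite{AR1}, and~\cite{ER} for
related results.

We solve both problems for every $P$ and without these restrictions.
We follow the scheme used by Soloviev~\cite{S} for Moyal multipliers
of the spaces of type $S$: an operation is estimated on analytic test
functions and is then carried to a large dual space by transposition.
In our case the operators belong to the Weyl algebra in its
holomorphic representation. The solution operator of~\eqref{cauchy}
is the one we estimate, and the division~\eqref{fischer} is its
transpose. Duality for problems of this kind goes back to Meril and
Struppa~\cite{MS}.

The new ingredient is the estimate itself. Let $G$ be the solution
operator of~\eqref{cauchy} for $L=P^*(\partial)$ and $g=0$. We show
that, inside an arbitrarily long product with multiplications and
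differentiations, every factor $G$ gains all $k$ derivatives. There
is a loss, but it occurs only once for the whole product. To prove
this, we touch the graph of $\log|u|$ from above by a paraboloid, as
in Wiman-Valiron theory and in the theory of viscosity
solutions~\cite{CIL}. Divisibility of $u$ involves $P$ near the point
of contact $z$, whereas the differential equation involves $P$ near
the gradient $\zeta$. We choose the contact so that, after
magnification, these two local pictures of $P$ coincide, the
magnification at $\zeta$ being very mild. Positivity of the Fischer
inner product then applies.

Section~II introduces the operators and gives a uniqueness lemma.
Section~III collects the required facts about semialgebraic sets, and
the maximum principle is established in Sec.~IV. In Sec.~V we derive
the estimate for operator products and its transpose. These are
applied to problem~\eqref{cauchy} in Sec.~VI and to
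decomposition~\eqref{fischer} in Sec.~VII. Some comments follow in
Sec.~VIII. A lemma on the sheets of a semialgebraic set is proved in
the Appendix.

\section{The Fischer inner product and a uniqueness lemma}

Let $\cH_m$ be the space of homogeneous polynomials of degree $m$.
For $M\ge1$ and polynomials $u=\sum u_\alpha z^\alpha$,
$v=\sum v_\alpha z^\alpha$, we set
$$
(u,v)_M=\sum_\alpha\frac{\alpha!}{M^{|\alpha|}}\,u_\alpha\bar v_\alpha
=\Bigl(\frac M\pi\Bigr)^n\int u\bar v\,e^{-M|z|^2}dV .
$$
The corresponding norm is $\|u\|_{2,M}$, and $\|u\|=\|u\|_{2,1}$ is
the Fischer norm. The adjoint of multiplication by $z_j$ is
$M^{-1}\partial_j$. Hence $q\mapsto P^*(\partial)(Pq)$ is positive
definite on each $\cH_m$, and we can define
$$
G=P\,(P^*(\partial)P)^{-1}\colon\cH_m\to\cH_{m+k},\qquad
S=(P^*(\partial)P)^{-1}P^*(\partial)\colon\cH_{m+k}\to\cH_m ,
$$
with $S=0$ in degrees less than $k$. Both operators act termwise on
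formal power series. Thus $Gf$ is the unique multiple $u$ of $P$ with
$P^*(\partial)u=f$. Further, $S(Pq)=q$, and $Sv=0$ if and only if
$P^*(\partial)v=0$. The operators $M^kG$ and $S$ are adjoint with
respect to $(\cdot,\cdot)_M$.

We also use the norms
$$
|u|_\rho=\max_{|z|\le\rho}|u(z)|,\qquad
\|u\|_M=\max_{z}|u(z)|\,e^{-M|z|^2/2}.
$$
For $u\in\cH_m$ with $m\le M$, the second maximum is attained at
$|z|^2=m/M\le1$, and
\begin{equation}
e^{-M/2}|u|_1\le\|u\|_M=(m/eM)^{m/2}|u|_1\le|u|_1 .
\label{norm1}
\end{equation}
For such $u$ we also have
\begin{equation}
\|u\|_M^2\le\|u\|_{2,M}^2\le e\,(M+1)^n\|u\|_M^2 .
\label{norm2}
\end{equation}
The first inequality is the Cauchy-Schwarz inequality for the Taylor
series. The second follows by integrating
$|u(z)|^2\le t^{m}\|u\|_M^2e^{M|z|^2/t}$ with $t=1+1/M$.

The next lemma is a form of Malgrange's classical division
inequality.

\medskip
{\bf Lemma~1:} {\it There is a constant $c=c(n,k)$ such that, for all
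polynomials $Q$ of degree at most $k$ and all entire $q$,
$$
\|Q\|^2\,|q(0)|^2\le c\int_{|x|<1}|Qq|^2\,dV .
$$

Proof.} Let $\|Q_0\|=1$. On a complex line through the origin where
$Q_0\not\equiv0$, choose a circle centered at $0$, of radius less than
$1/2$, on which $Q_0$ has no zeros. For $Q$ near $Q_0$, the modulus
$|Q|$ is bounded below on this circle. The maximum modulus principle
then bounds $|q(0)|$ by a multiple of $|Qq|_{1/2}$, and the mean
value inequality gives the assertion for these $Q$. It remains to use
compactness of the sphere $\|Q\|=1$.

\medskip
For square integrable functions, the following statement belongs to
the theory of Newman and Shapiro~\cite{NS}; see~\cite{BD} for related
uniqueness results for ideals. We need the borderline growth.

\medskip
{\bf Lemma~2:} {\it Let $Q\ne0$ be a polynomial and $q$ an entire
function. If $|Qq|\le e^{|z|^2/2}$ and $Q^*(\partial)(Qq)=0$, then
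$q=0$.

Proof.} Applying Lemma~1 to $Q(z+x)$ and $q(z+x)e^{-\bar z\cdot x}$,
we get for all $\alpha$
\begin{equation}
|Q^{(\alpha)}(z)q(z)|^2e^{-|z|^2}\le
c'\int_{|x-z|<1}|Qq|^2e^{-|x|^2}dV .
\label{malg}
\end{equation}
One of the derivatives $Q^{(\alpha)}$ is a nonzero constant, so
$q=O(e^{|z|^2/2})$. By Cauchy's inequalities, the derivatives of $Qq$
have the same growth up to polynomial factors. Let
$\chi=\exp(-\epsilon\sqrt{1+|z|^2})$, $0<\epsilon\le1$. We multiply
the equation by $\bar q\chi e^{-|z|^2}$ and integrate by parts. Since
$\partial_j\bar q=0$, the result is
$$
0=\sum_\alpha\frac1{\alpha!}\int
Q\,\overline{Q^{(\alpha)}}\,|q|^2\,
\bigl((-\partial)^\alpha\chi\bigr)\,e^{-|z|^2}dV .
$$
The term with $\alpha=0$ is $I=\int|Qq|^2\chi e^{-|z|^2}dV<\infty$.
For $\alpha\ne0$ we have $|\partial^\alpha\chi|\le
c_\alpha\epsilon\chi$. Moreover, $\chi(z)\le e\chi(x)$ for $|x-z|<1$,
so~\eqref{malg} gives $\int|Q^{(\alpha)}q|^2\chi e^{-|z|^2}dV\le
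c''I$ with $c''$ independent of $\epsilon$. By the Cauchy-Schwarz
inequality, $I\le c'''\epsilon I$. Taking $\epsilon$ small, we obtain
$I=0$.

\section{Semialgebraic sets at infinitesimal scales}

Our argument involves many scales at once, and nonstandard
analysis~\cite{LW} is convenient for keeping track of them. We use an
extension with the following saturation property: a family of at most
continuum many internal conditions can be satisfied whenever each
finite subfamily can. Semialgebraic sets and functions are always
standard, and their extensions are denoted by the same letters. Their
basic properties can be found in~\cite{BCR}.

We write $x=o(r)$ if $|x|/r$ is infinitesimal and $x=O(r)$ if it is
finite. The relations $a\approx b$ and $a\sim b$ mean $a=b+o(1)$ and
$a=(1+o(1))b$, respectively. A number is {\it appreciable} if it is
finite and not infinitesimal, and $\st$ denotes the standard part. We
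call a function $f$ {\it steady} on a set if $f(x)\sim f(y)$ for all
$x,y$ in that set; the zero function is allowed. The distance to the
empty set is $+\infty$.

Lemmas~3 and~5 below are elementary variants of the gradient bounds
and non-archimedean stratifications of Halupczok~\cite{Ha} and
Halupczok and Yin~\cite{HY}. We give direct proofs.

\medskip
{\bf Lemma~3:} {\it Let $f\colon\oR^m\to\oR$ be semialgebraic.

(a) There is a finite set $\cQ(f)$ of nonzero polynomials such that
$f$ is steady on every internal continuous path on which all these
polynomials are steady and nonzero.

(b) There is a closed nowhere dense semialgebraic set $Z$ such that
$f$ is steady on the set of points $y+O(r)$ whenever
$r=o(\dist(y,Z))$.

Proof.} (a) The function $f$ is continuous off the zero set of a
polynomial $D\ne0$. It satisfies an identity $\sum_lQ_lf^l=0$ with
polynomials $Q_l$ not all zero. Let $\cQ(f)$ consist of $D$ and the
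nonzero $Q_l$. Suppose $f(x_0)\ne0$ at a point of the path. Then
$f(x)/f(x_0)$ is a root of $\sum_lQ_l(x)f(x_0)^lt^l$. After division
by $\max_l|Q_l(x_0)f(x_0)^l|$, this polynomial in $t$ has a nonzero
standard part which is the same at all points $x$ of the path. Hence
the finite values of $f(x)/f(x_0)$ have only finitely many standard
parts. By the intermediate value theorem, $f(x)/f(x_0)\approx1$
throughout.

(b) Let $Z$ be the union of the zero sets of all $Q\in\cQ(f)$ and of
those of their first partial derivatives that are not identically
zero. Take $\rho\le\dist(y,Z)$ with $r=o(\rho)$. For $Q\in\cQ(f)$,
divide the polynomial $x\mapsto Q(y+\rho x)$ by its largest
coefficient, and let $p\ne0$ be the standard part. Neither $p$ nor any
$\partial_ip$ changes sign in the unit ball; say $p\ge0$ there. Then
$p\le p(0)$ near the origin in one of the orthants, so $p(0)=0$ would
force $p\equiv0$. Thus $p(0)\ne0$, and $Q$ is steady and nonzero on
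$y+O(r)$. Now apply (a) to line segments.

\medskip
We fix a positive infinite number $\Lambda$. For
$w,w'\in{}^*\oR^m$, we write $w'\preceq w$ if
\begin{equation}
f(w')\le(1+o(1))f(w)\quad\text{and}\quad f(w')\le\Lambda
\label{order}
\end{equation}
for every semialgebraic $f\colon\oR^m\to[1,\infty)$. Taking functions
with values $1$ and $2$, we see that $w$ and $w'$ then lie in the
same semialgebraic sets. The values at $w$ of all semialgebraic
functions form a real closed field $K\supset\oR$, and
$$
\sigma\colon f(w)\mapsto f(w')
$$
is a well-defined embedding of ordered fields. It fixes $\oR$ and
commutes with semialgebraic maps. In particular, it preserves
standard parts. For $a\ge1$ in $K$, we have $\sigma a\le(1+o(1))a$
and $(\sigma a)^N\le\Lambda$ for every standard $N$.

We call a positive internal function $h$ on the positive half-line a
{\it profile} if $h(t)$ is nondecreasing and $h(t)/t$ is
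nonincreasing. A profile is continuous, and $t\sim t'$ implies
$h(t)\sim h(t')$.

\medskip
{\bf Lemma~4:} {\it If $w'\preceq w$, there is a profile $h$ such
that

(a) $h(a)\sim\sigma a$ for all positive $a\in K$;

(b) if $a\in K$ and $a/t$ is finite, then $\sigma a/h(t)\approx a/t$;

(c) for each $0<t\le1$ there are $t_1\sim t$ and $t_2\sim h(t)$ with
$(w',t_2)\preceq(w,t_1)$.

Proof.} For a finite nonempty set $A$ of positive elements of $K$,
put
$$
h_A(t)=\max\Bigl\{\min_{a\in A}\sigma a,\
\max_{a\in A}\,(\sigma a)\min(1,t/a)\Bigr\}.
$$
This is a profile. For $a>b$ in $A$ we have $(\sigma a)b/a\le
(1+o(1))\sigma b$, so $h_A(b)\sim\sigma b$ for $b\in A$. Also
$h_A^{-N}\le\Lambda$ everywhere, for every standard $N$. By
saturation, there is a profile $h$ with property (a) and with
$h^{-N}\le\Lambda$ for every standard $N$.

In (b) we may assume $a>0$. If $\st(a/t)=c>0$, then $t\sim a/c$ and
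$h(t)\sim\sigma a/c$. If $a=o(t)$, then $h(t)\ge h(Na)\sim N\sigma a$
for all standard $N$. This proves (b).

If $t\sim a$ for some $a\in K$, then (c) holds with $t_1=a$,
$t_2=\sigma a$. Otherwise we take $t_1=t$, $t_2=h(t)$. Now, for every
positive $a\in K$, the ratio $t/a$ is infinite or infinitesimal. By
(a) and the monotonicity properties of $h$, in the first case
$h(t)/\sigma a$ is infinite and at most $(1+o(1))t/a$. In the second
case the same holds for the reciprocals. Let $c\in K$ be positive and
let $\mu\ne0$ be rational. Taking $a=c^{-1/\mu}$, we conclude that
$ct^\mu$ and $(\sigma c)h(t)^\mu$ are both infinitesimal or both
infinite, and that in the latter case
\begin{equation}
(\sigma c)h(t)^\mu\le(1+o(1))\,ct^\mu .
\label{monom}
\end{equation}
Therefore a nonzero polynomial $\sum c_it^i$ over $K$ has a single
dominating term, and the corresponding term dominates in
$\sum(\sigma c_i)h(t)^i$. The two sums have the same sign. Hence
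$(w,t)$ and $(w',h(t))$ lie in the same semialgebraic sets.

Let $f\ge1$ be semialgebraic. The number $f(w,t)$ is algebraic over
$K(t)$, and two terms of its equation must have an appreciable ratio.
It follows that $f(w,t)\sim ct^\mu$ for some positive $c\in K$ and
rational $\mu$. This relation is expressed by a family of
semialgebraic conditions on $(w,t)$, so
$f(w',h(t))\sim(\sigma c)h(t)^\mu$. For $\mu\ne0$, the first
inequality in~\eqref{order} follows from~\eqref{monom}. For $\mu=0$
it follows from $\sigma(2c)\le(1+o(1))2c$. The second inequality
holds because $\sigma c$ and $h(t)^\mu$ are both at most
$\Lambda^{1/3}$; here we use $h(t)\le h(1)\sim1$. The lemma is
proved.

\medskip
{\bf Lemma~5:} {\it Let $X\subset\oR^d$ be a closed semialgebraic set
of dimension $j\ge0$, and let $\cQ$ be a finite set of polynomials.
There is a closed semialgebraic set $Y$ with $\dim Y<j$ that has the
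following property. If $\dist(z,X)=o(r)$ and $r=o(\dist(z,Y))$, then
there exist an orthogonal projection $\pi$ onto a standard
$j$-dimensional subspace $F$, an open semialgebraic set
$\Omega\subset F$, and smooth semialgebraic maps
$\Gamma_1,\dots,\Gamma_p\colon\Omega\to\oR^d$ with
$\pi\Gamma_i(y)=y$, such that

(a) $X\cap\pi^{-1}(\Omega)=\bigcup_i\Gamma_i(\Omega)$;

(b) $r=o(\dist(\pi z,F\setminus\Omega))$,
$\Gamma_1(\pi z)=z+o(r)$, and $\|D\Gamma_1\|<2$ on $\Omega$;

(c) whenever $t=o(\dist(y,F\setminus\Omega))$, the following
functions are steady on $y+O(t)$: all $Q\circ\Gamma_i$ with
$Q\in\cQ$, the components of $\Gamma_i-\Gamma_l$, and the components
of the partial derivatives of $\Gamma_i$ of orders $1$, $2$, $3$.}

\medskip
The proof is given in the Appendix.

\section{A maximum principle}

In this section $U$ is an internal upper semicontinuous function on
${}^*\oR^d$ which may take the value $-\infty$, though not
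identically. We assume that $U(z)-|z|^2/2$ attains its maximum at a
finite point $z_0$. We fix a positive infinitesimal $\hbar$.

A quadruple $(z,r;\zeta,s)$, with $z,\zeta\in{}^*\oR^d$ and
$0<r,s\le1$, is called a {\it window} if
$$
z\approx\zeta\approx z_0,\qquad U(z)\ge U(z_0)-o(1),\qquad rs\ge\hbar,
$$
and if, for all finite $x$,
\begin{equation}
U(z+rx)\le U(z)+r\langle\zeta,x\rangle+rs\bigl(|x|^2/2+o(1)\bigr).
\label{window}
\end{equation}
Inequality~\eqref{window} is preserved when $r$ and $s$ are
multiplied by the same appreciable factor. A window is {\it balanced}
if there are points $w=(z,r)+o(r)$ and $w'=(\zeta,s)+o(s)$ of
${}^*\oR^{d+1}$ with $w'\preceq w$. By~\eqref{order}, a balanced
window has $s\ge1/(2\Lambda)$. For example, $(z_0,1;z_0,1)$ is a
balanced window, with $w=w'=(\st z_0,1)$.

\medskip
{\bf Theorem~1:} {\it There is a balanced window with $rs=\hbar$.}

\medskip
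We first show how to pass to a smaller window whose two centers are
similarly placed with respect to two given surfaces.

\medskip
{\bf Lemma~6:} {\it Let $(z,r;\zeta,s)$ be a window with
$\hbar=o(rs)$, and let $h$ be a profile with $h(tr)\sim ts$ for all
standard $t>0$. Let $E\subset\oR^d$ be a standard subspace, and let
$\gamma,\tilde\gamma$ be internal maps of the ball $|x'|\le2$ in $E$
into $E^\perp$ with infinitesimal $C^3$ norms. Put
$$
\Sigma=\{z+r(x'+\gamma(x'))\},\qquad
\Sigma'=\{\zeta+s(x'+\tilde\gamma(x'))\}.
$$
Then there is a window $(z_1,r_1;\zeta_1,s_1)$ with $z_1=z+o(r)$,
$\zeta_1=\zeta+o(s)$, $r_1=o(r)$, $s_1=h(r_1)$, and
$$
z_1=a+r_1\omega,\qquad \zeta_1=b+s_1\omega,
$$
where $a\in\Sigma$, $b\in\Sigma'$, $\omega\perp E$, $|\omega|\le1$.
Moreover, $|\omega|=1$ unless $r_1s_1=\hbar$.

Proof.} Define $t_0$ by $rt_0\,h(rt_0)=\hbar$; it is infinitesimal.
Put $H(t)=h(rt)/h(r)$ for $t\ge t_0$ and $H(t)=tH(t_0)/t_0$ for
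$t\le t_0$. Then $H$ is a profile with $H(1)=1$. Its primitive
$g(t)=\int_0^tH$ therefore satisfies $t^2/2\le g(t)\le t$ on $[0,1]$.
Let
$$
\tilde U(x)=\bigl(U(z+rx)-U(z)-r\langle\zeta,x\rangle\bigr)/(rs).
$$
Choose an infinitesimal $\delta>0$ that bounds the $C^3$ norms of
$\gamma,\tilde\gamma$ and for which $\tilde U(x)\le|x|^2/2+\delta$ on
the ball $|x|\le1/2$. Set $\lambda=1+\sqrt\delta$.

We write $x=x'+x''$ with $x'\in E$, $x''\in E^\perp$, and put
$\nu(x)=x''-\gamma(x')$. For $|x'|\le1$, the contraction principle
gives a solution $p=p(x')\in E$ of
\begin{equation}
p+D\gamma(x')^{T}\tilde\gamma(p)=\lambda x'.
\label{implicit}
\end{equation}
It satisfies $p(x')\approx x'$ and has finite derivatives up to order
two. Hence $B(x')=\tilde\gamma(p(x'))$ has infinitesimal $C^2$ norm.
We use the test function
$$
\varphi(x)=\lambda|x'|^2/2+\langle B(x'),\nu(x)\rangle
+\lambda g(|\nu(x)|).
$$
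On the ball $|x|\le1/2$ we have $\varphi(x)\ge\lambda|x|^2/2-O(\delta)$,
while $\varphi(0)=O(\delta)$. Let $x_1$ maximize $\tilde U-\varphi$ on
this ball. Comparison with $x=0$ gives
$\sqrt\delta\,|x_1|^2=O(\delta)$ and $\tilde U(x_1)\ge-O(\delta)$. In
particular, $x_1\approx0$. Put
$$
\nu_1=\nu(x_1),\quad t_1=\max(|\nu_1|,t_0),\quad
\omega=\nu_1/t_1,\quad \theta=H(t_1)/t_1 .
$$
Then $t_1\approx0$ and $\theta\ge1$. Since $H(t)/t$ is nonincreasing,
$g(t)-g(|\nu_1|)\le\theta(t^2-|\nu_1|^2)/2$ for all $t\ge0$.
Consequently,
$$
\tilde U(x)-\tilde U(x_1)\le\psi(x)-\psi(x_1)\qquad(|x|\le1/2),
$$
where $\psi=\lambda|x'|^2/2+\langle B,\nu\rangle+
\lambda\theta|\nu|^2/2$. The Hessian of $\psi$ is at most
$(1+o(1))\theta$ times the identity. At $x_1$, using~\eqref{implicit},
we find
\begin{align*}
\nabla\psi&=\lambda x_1'+DB^T\nu_1+(1-D\gamma^T)(B+\lambda\theta\nu_1)\\
&=p+\tilde\gamma(p)+\theta t_1(\omega+o(1)),
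\end{align*}
with $p=p(x_1')\approx0$. Thus, for finite $y$,
\begin{equation}
\tilde U(x_1+t_1y)\le\tilde U(x_1)
+t_1\langle p+\tilde\gamma(p)+\theta t_1\omega,y\rangle
+\theta t_1^2\bigl(|y|^2/2+o(1)\bigr).
\label{new}
\end{equation}
We now set
$$
a=z+r(x_1'+\gamma(x_1')),\quad b=\zeta+s(p+\tilde\gamma(p)),\quad
r_1=rt_1,\quad s_1=h(r_1),
$$
and define $z_1,\zeta_1$ as in the statement. Then $z_1=z+rx_1$ and
$s_1\sim s\theta t_1$, so~\eqref{new} is inequality~\eqref{window}
for the new quadruple. Also $s_1=o(s)$, because $h(r_1)\le h(tr)\sim
ts$ for every standard $t>0$. The bound on $\tilde U(x_1)$ gives
$U(z_1)\ge U(z)-o(1)$. Finally, $r_1s_1\ge\hbar$, with equality if
$t_1=t_0$, and otherwise $|\omega|=1$. The lemma is proved.

\medskip
{\it Proof of Theorem~1.} We prove the following by induction on
$\dim X$: for every closed semialgebraic $X\subset\oR^d$ there is a
balanced window with
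\begin{equation}
rs=\hbar\quad\text{or}\quad r=o(\dist(z,X)).
\label{alt}
\end{equation}
For empty $X$ we take $(z_0,1;z_0,1)$. The case $X=\oR^d$ is the
theorem.

Let $X$ be nonempty. Being a window is a conjunction of countably
many internal conditions. By saturation, it is enough to fix a finite
family $\cF$ of semialgebraic functions $f\ge1$ on $\oR^{d+1}$ and a
standard $\epsilon>0$, and to find a window
$(z_*,r_*;\zeta_*,s_*)$ and points $w_*,w_*'$ such that
\begin{gather}
r_*s_*=\hbar\quad\text{or}\quad r_*\le\epsilon\dist(z_*,X),
\label{c1}\\
|w_*-(z_*,r_*)|\le\epsilon r_*,\qquad
|w_*'-(\zeta_*,s_*)|\le\epsilon s_*,
\label{c2}\\
f(w_*')\le(1+\epsilon)f(w_*),\qquad f(w_*')\le\Lambda
\qquad(f\in\cF).
\label{c3}
\end{gather}
We call a window {\it terminal} if $rs/\hbar$ is finite or
$\dist(z,X)/r$ is not infinitesimal. For a terminal window there is
an appreciable $c\le1$ such that $(z,cr;\zeta,cs)$ is a window
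satisfying~\eqref{c1}.

Let $\cQ$ consist of all polynomials $a\mapsto(\partial^\beta Q)(a,0)$
on $\oR^d$, where $Q\in\cQ(f)$, $f\in\cF$, and $\beta$ is any
multiindex. Take $Y$ from Lemma~5. The induction hypothesis gives a
balanced window $W=(z,r;\zeta,s)$ satisfying~\eqref{alt} for $Y$. Let
$w=(z^0,r^0)$ and $w'=(\zeta^0,s^0)$ be the associated points. If $W$
is terminal, we rescale it by $c$, multiply $r^0$ and $s^0$ by
$\st c$, and obtain \eqref{c1}--\eqref{c3}.

Suppose that $W$ is not terminal. Then Lemma~5 applies to $(z^0,r^0)$.
Let $K$, $\sigma$, $h$ be associated with $w'\preceq w$ as in
Lemma~4. Put $y_0=\pi z^0$ and $y_0'=\pi\zeta^0$. Let $V$ and $V'$ be
the sets of points $y_0+O(r)$ and $y_0'+O(s)$ in $F$. Applying
$\sigma$, we see that Lemma~5(b) also holds for $(\zeta^0,s^0)$.
Therefore the functions in Lemma~5(c) are steady on both $V$ and
$V'$.

{\it Flatness of the sheets.} Let $J$ be the set of $i$ with
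$\Gamma_i(y_0)=z^0+o(r)$. Put $A=\st D\Gamma_1(y_0)$ and $E=A(F)$. If
a partial derivative $\partial_ef$ is steady on $V$, the mean value
theorem gives
$$
r\,\partial_ef(y)\sim f(y+re)-f(y)\qquad(y\in V).
$$
For $i\in J$ we have $\Gamma_i-\Gamma_1=o(r)$ on $V$, and the formula
shows that $D\Gamma_i\approx A$ there. If $f$ is steady too, the
right-hand side is $o(1)f(y)$. Applying this to the first and second
derivatives of $\Gamma_i$, we obtain
\begin{equation}
D\Gamma_i\approx A,\qquad rD^2\Gamma_i\approx0,\qquad
r^2D^3\Gamma_i\approx0\qquad\text{on $V$, for $i\in J$}.
\label{flat}
\end{equation}
Since $\sigma$ preserves standard parts, the same argument
gives~\eqref{flat} on $V'$, with $s$ in place of $r$ and with the
same $J$ and $A$.

{\it Attached windows.} We say that a window
$W_1=(z_1,r_1;\zeta_1,s_1)$ is attached to $i\in J$ if
$z_1=z+o(r)$, $\zeta_1=\zeta+o(s)$, $r_1\le r$, $s_1\sim h(r_1)$, and
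\begin{equation}
z_1=\Gamma_i(y)+r_1(\omega+o(1)),\qquad
\zeta_1=\Gamma_i(y')+s_1(\omega+o(1))
\label{att}
\end{equation}
for some $y\in V$, $y'\in V'$ and a standard vector $\omega$. The
window $W$ is attached to $1$, with $\omega=0$. For $l\in J$, it
follows from~\eqref{flat} and~\eqref{att} that
\begin{align}
\frac{\Gamma_l(\pi z_1)-z_1}{r_1}&\approx A\pi\omega-\omega
+\frac{\Gamma_l(y)-\Gamma_i(y)}{r_1},
\label{d1}\\
\frac{\Gamma_l(\pi\zeta_1)-\zeta_1}{s_1}&\approx A\pi\omega-\omega
+\frac{\Gamma_l(y')-\Gamma_i(y')}{s_1}.
\label{d2}
\end{align}
The numerators on the right are componentwise $\sim$ to $\Delta$ and
$\sigma\Delta$, where $\Delta=\Gamma_l(y_0)-\Gamma_i(y_0)\in K^d$.
Let $I(W_1)$ be the set of $l\in J$ for which~\eqref{d1} is
infinitesimal. For such $l$ the vector $\Delta/r_1$ is finite, and
Lemma~4(b) shows that~\eqref{d2} is infinitesimal as well.

If $W_1$ is not terminal, then $I(W_1)$ is nonempty. Indeed, a point
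of $X$ at distance $o(r_1)$ from $z_1$ has the form
$\Gamma_l(\tilde y)$ with $\tilde y=y_0+o(r)$. Then
$\Gamma_l-\Gamma_1=o(r)$ at $\tilde y$, hence on $V$. So $l\in J$, and
$l\in I(W_1)$ by~\eqref{flat}.

{\it Descent.} Suppose that $W_1$ is attached and not terminal, and
that $r_1$ is $\sim$ to an element of $K$. This is the case for $W$.
Then $h(tr_1)\sim ts_1$ for standard $t>0$. Choose $l\in I(W_1)$. The
maps
$$
x\mapsto\frac{\Gamma_l(\pi z_1+r_1x)-z_1}{r_1},\qquad
x\mapsto\frac{\Gamma_l(\pi\zeta_1+s_1x)-\zeta_1}{s_1}
$$
are infinitely close in $C^3$ to the injective map $A$ on every
standard ball. By the inverse function theorem, their images contain
graphs over $E$ of the kind required in Lemma~6. That lemma yields a
window $W_2=(z_2,r_2;\zeta_2,s_2)$ attached to $l$, with
$\omega\perp E$. Since $z_2=z_1+o(r_1)$ and $r_2\le r_1$, we have
$I(W_2)\subset I(W_1)$.

If $W_2$ is not terminal, then $|\omega|=1$, and hence
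$|A\pi\omega-\omega|\ge1$. Formula~\eqref{d1} for $W_2$ now shows that
$|\Gamma_{l'}(y_0)-\Gamma_l(y_0)|/r_2$ is appreciable for each $l'$ in
the nonempty set $I(W_2)$. Thus $l\notin I(W_2)$, and $r_2$ is $\sim$
to an element of $K$. The step can be repeated. Since the finite set
$I$ decreases, we arrive at a terminal attached window. We denote it
again by $W_1$ and use the notation of~\eqref{att}.

{\it Choice of $w_*$ and $w_*'$.} By Lemma~4(c), there are
$t_1\sim r_1$ and $t_2\sim s_1$ with $(w',t_2)\preceq(w,t_1)$. For a
standard $x\in\oR^{d+1}$, put
$$
w_*=(\Gamma_i(y),0)+t_1x,\qquad w_*'=(\Gamma_i(y'),0)+t_2x .
$$
Let $f\in\cF$ and $Q\in\cQ(f)$. By the choice of $\cQ$, the
coefficients of the nonzero polynomial
$x\mapsto Q((\Gamma_i(\tilde y),0)+t_1x)$ are steady functions of
$\tilde y\in V$. After division by its largest coefficient at $y_0$,
this polynomial has a nonzero standard part independent of
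$\tilde y$. If $x$ is not a zero of that standard part, the value of
the polynomial at $x$ is steady and nonzero on $V$. The same reasoning
applies on $V'$. By Lemma~3(a), for all standard $x$ outside a proper
algebraic set and all $f\in\cF$,
$$
f(w_*)\sim f\bigl((\Gamma_i(y_0),0)+t_1x\bigr),\qquad
f(w_*')\sim f\bigl((\Gamma_i(y_0'),0)+t_2x\bigr).
$$
The right-hand sides are the values of one and the same semialgebraic
function $\ge1$ at $(w,t_1)$ and at $(w',t_2)$. Applying~\eqref{order}
to twice this function, we get~\eqref{c3}.

Finally, choose an appreciable $c$ such that the window
$(z_1,cr_1;\zeta_1,cs_1)$ satisfies~\eqref{c1}. Take $x$ outside the
exceptional set and within $\epsilon c/2$ of $(\omega,c)$.
Then~\eqref{c2} follows from~\eqref{att}. This completes the
induction, and Theorem~1 is proved.

\section{Growth properties of operator products}

Let $M$ be a positive integer. By an {\it $M$-chain} we mean a
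sequence $u_0,\dots,u_N$ of nonzero homogeneous polynomials of degree
at most $M$ in which each term is obtained from the preceding one by
one of the operators
\begin{equation}
z_j,\qquad M^{-1}\partial_j,\qquad M^kG .
\label{letters}
\end{equation}

{\bf Theorem~2:} {\it For every $\epsilon>0$ there is a constant
$C=C(P,\epsilon)\ge1$ such that, for all $M$ and all $M$-chains,
\begin{equation}
\|u_N\|_M\le C^Ne^{\epsilon M}\|u_0\|_M .
\label{main}
\end{equation}

Proof.} Suppose that this fails for some $\epsilon$. By transfer,
there is an internal chain violating~\eqref{main} with $C$ infinite.
Then $M$ is infinite, because for standard $M$ we are dealing with
finitely many operators between finite-dimensional spaces. We identify
$\oC^n$ with $\oR^{2n}$, so that
$\langle\zeta,x\rangle=\operatorname{Re}\bar\zeta\cdot x$, and put
$$
\hbar=1/M,\qquad \Lambda=C^{1/(k+1)},\qquad
U(z)=\hbar\max_{0\le i\le N}\log\bigl(C^{-i}|u_i(z)|\bigr).
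$$
The function $U-|z|^2/2$ attains its maximum at a point $z_0$ with
$|z_0|\le1$, and this maximum exceeds $\hbar\log\|u_0\|_M+\epsilon$.
Theorem~1 provides a balanced window $(z,r;\zeta,s)$ with $rs=\hbar$.
Let $i$ be an index realizing the maximum in $U(z)$. The number
$U(z)-|z|^2/2$ is infinitely close to the maximum of this function,
so $i\ne0$. Define
$$
v(x)=\frac{u_i(z+rx)}{u_i(z)}\,e^{-\bar\zeta\cdot x/s},\qquad
v_-(x)=\frac{u_{i-1}(z+rx)}{u_i(z)}\,e^{-\bar\zeta\cdot x/s}.
$$
Then $v(0)=1$. Dividing~\eqref{window} by $\hbar$, we obtain for
finite $x$
\begin{equation}
|v(x)|\le(1+o(1))e^{|x|^2/2},\qquad
|v_-(x)|\le2C^{-1}e^{|x|^2/2}.
\label{vv}
\end{equation}
If $u_i=z_ju_{i-1}$, then $v(0)=z_jv_-(0)$. If
$u_i=\hbar\partial_ju_{i-1}$, then
$v=(\bar\zeta_j+s\partial_j)v_-$. In both cases~\eqref{vv} and
Cauchy's inequalities give $v(0)\approx0$, which is impossible.

It remains to consider $u_i=M^kGu_{i-1}$. In this case $P$ divides
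$u_i$ and $P^*(\hbar\partial)u_i=u_{i-1}$, that is,
\begin{equation}
P^*(\bar\zeta+s\partial)v=v_- .
\label{loc}
\end{equation}
Let $P_{z,r}$ be the polynomial $x\mapsto P(z+rx)$ divided by its
Fischer norm. Its coefficients are bounded semialgebraic functions of
$(z,r)$, and they change infinitesimally when $(z,r)$ changes by
$o(r)$. Since the window is balanced, $P_{z,r}$ and $P_{\zeta,s}$
have the same standard part $Q$, with $\|Q\|=1$.

The Fischer norm of $P(\zeta+s\,\cdot)$ is at least $s^k\|P\|$, and
$Cs^k$ is infinite because $s\ge1/(2\Lambda)$. Dividing~\eqref{loc}
by this norm and using~\eqref{vv}, we find that
$P_{\zeta,s}^*(\partial)v\approx0$ at all finite points. Furthermore,
$v=P_{z,r}\,q$ with $q$ an internal entire function. By Lemma~1,
applied to translates, $q$ is finite at all finite points. It
therefore has an entire standard part $q_0$, and taking standard
parts commutes with differentiation. We obtain
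$$
Q^*(\partial)(Qq_0)=0,\qquad |Qq_0|\le e^{|x|^2/2},\qquad
Q(0)q_0(0)=1 .
$$
This contradicts Lemma~2, and Theorem~2 is proved.

\medskip
{\it Corollary~1: Theorem~2 remains true if $M^kG$ is replaced by $S$
in~\eqref{letters}.

Proof.} Let $N\ge1$, and let $\Pi\colon\cH_l\to\cH_m$ be the product
of the operators in such a chain. Its adjoint with respect to
$(\cdot,\cdot)_M$ is a product of $N$ operators~\eqref{letters} that
passes through the same degrees in reverse order. We apply Theorem~2
with $\epsilon/2$ to the adjoint, and use~\eqref{norm2} before and
after transposition. This gives
$$
\|\Pi u\|_M\le e(M+1)^nC^Ne^{\epsilon M/2}\|u\|_M .
$$
Since $e(M+1)^ne^{-\epsilon M/2}$ is bounded, it suffices to
enlarge $C$.

\section{The Cauchy problem with data on a cone}

{\bf Theorem~3:} {\it For every $P$ there is $\delta>0$ with the
following property. Let
$$
L=P^*(\partial)-\sum_{|\alpha|\le k}a_\alpha(z)\partial^\alpha,
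\qquad \sum_{|\alpha|=k}|a_\alpha(0)|<\delta,
$$
where the $a_\alpha$ are holomorphic near the origin. Then, for any
holomorphic germs $f$ and $g$ at the origin, problem~\eqref{cauchy}
has a unique holomorphic solution $u$ near the origin. If $f$, $g$ and
all $a_\alpha$ are entire, and the $a_\alpha$ with $|\alpha|=k$ are
constant, then $u$ and $(u-g)/P$ are entire.

Proof.} We take $C$ from Theorem~2 with $\epsilon=1/2$ and set
$\delta=C^{-k-1}/2$. Replacing $f$ by $f-Lg$, we may assume $g=0$.
Write $\cA=\sum a_\alpha\partial^\alpha=\sum
a_{\alpha\beta}z^\beta\partial^\alpha$ and $f=\sum f_\gamma z^\gamma$.
For formal power series, the problem is equivalent to
$u=Gf+G\cA u$. We expand the series $\sum_{j\ge0}(G\cA)^jGf$ into the
polynomials
$$
u'=Gz^{\beta_j}\partial^{\alpha_j}\cdots
Gz^{\beta_1}\partial^{\alpha_1}Gz^\gamma,
$$
taken with coefficients $f_\gamma\prod_ia_{\alpha_i\beta_i}$. A
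nonzero $u'$ has degree $m=|\gamma|+k+\sum_i(|\beta_i|+k-|\alpha_i|)$.
Up to a power of $m$, it is the last term of an $m$-chain that starts
from $1$. By~\eqref{norm1} and~\eqref{main},
$$
|u'|_\rho\le(e\rho)^m\,C^{|\gamma|+1}
\prod_{i=1}^jC^{k+1+|\beta_i|}\,m^{|\alpha_i|-k}.
$$
Hence the norms $|\cdot|_\rho$ of all terms of degree $m$ add up to
at most
\begin{equation}
C(e\rho)^k\sum_\gamma|f_\gamma|(Ce\rho)^{|\gamma|}
\sum_{j\ge0}\theta(\rho,m)^j,
\label{sum}
\end{equation}
where
$$
\theta(\rho,m)=C^{k+1}\sum_{\alpha,\beta}|a_{\alpha\beta}|
(Ce\rho)^{|\beta|}(e\rho/m)^{k-|\alpha|}.
$$
For small $\rho$ we have $\theta(\rho,m)\le1/2$ for all $m\ge1$,
and~\eqref{sum} is bounded uniformly in $m$. The series thus defines
a formal solution $u=\sum u_m$, $u_m\in\cH_m$, with
$|u_m|_1=O(\rho^{-m})$. So $u$ is holomorphic near the origin. Under
the assumptions of the last assertion, $\theta(\rho,m)\le1/2$ for any
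given $\rho$ and all large $m$, and $u$ is entire. Each $u_m$ is
divisible by $P$. Lemma~1, applied to translates, gives
$|u_m/P|_1\le c'|u_m|_2=c'2^m|u_m|_1$. Therefore $u/P$ is holomorphic
near the origin or entire, respectively.

For uniqueness, let $f=0$ and suppose that $u_m\ne0$ is the lowest
homogeneous component of a solution. Then $u_m=G\cA_0u_m$, where
$\cA_0=\sum_{|\alpha|=k}a_\alpha(0)\partial^\alpha$. Iterating $j$
times and using~\eqref{main}, we get
$\|u_m\|_m\le2^{-j}e^{m/2}\|u_m\|_m$ for all $j$. This contradiction
completes the proof.

\section{Extension of the Fischer decomposition by duality}

We now use the transposed estimate. It allows the leading form of $R$
to differ slightly from $P$.

\medskip
{\bf Theorem~4:} {\it For every $P$ and every $\kappa>1$ there is
$\delta>0$ with the following property. Let
$R=P-\sum_{|\alpha|\le k}b_\alpha z^\alpha$, where
$\sum_{|\alpha|=k}|b_\alpha|<\delta$. Then every entire function $f$
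has a unique decomposition~\eqref{fischer} with $q$ and $v$ entire.
Moreover, there are $C'$ and $\rho_0$, independent of $f$, such that
\begin{equation}
|q|_\rho\le C'\rho^{-k}|f|_{\kappa\rho}\qquad(\rho\ge\rho_0).
\label{growth}
\end{equation}

Proof.} Choose $\epsilon>0$ with $e^\epsilon<\kappa$, take $C$ from
Corollary~1, and set $\delta=C^{-k-1}/2$. Let $B=P-R$. Since
$S(Pq)=q$, the condition $P^*(\partial)(f-Rq)=0$ is equivalent to
\begin{equation}
q=Sf+SBq .
\label{fix}
\end{equation}
Let $f_m$ be the homogeneous components of $f$, and consider
\begin{equation}
q'=Sz^{\alpha_j}\cdots Sz^{\alpha_1}Sf_m .
\label{term}
\end{equation}
If $q'\ne0$, its degree is $m-k+\sum_i(|\alpha_i|-k)$, and no
intermediate degree exceeds $m$. We apply Corollary~1 with $M=m$.
By~\eqref{norm1}, $\|f_m\|_m=e^{-m/2}|f_m|_1$ and
$|q'|_1\le e^{m/2}\|q'\|_m$. Therefore
$$
|q'|_\rho\le C\rho^{-k}e^{\epsilon m}|f_m|_\rho
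\prod_{i=1}^jC^{k+1}\rho^{|\alpha_i|-k}.
$$
Choose $\rho_0$ so that
$C^{k+1}\sum_\alpha|b_\alpha|\rho^{|\alpha|-k}\le1/2$ for
$\rho\ge\rho_0$. Cauchy's inequality gives
$|f_m|_\rho\le\kappa^{-m}|f|_{\kappa\rho}$. Summing over $m$ and the
$\alpha_i$, we obtain
$$
|(SB)^jSf|_\rho\le\frac{C\,2^{-j}}{1-e^\epsilon/\kappa}\,
\rho^{-k}|f|_{\kappa\rho}\qquad(\rho\ge\rho_0).
$$
Hence $q=\sum_{j\ge0}(SB)^jSf$ is entire, solves~\eqref{fix}, and
satisfies~\eqref{growth}. If $q$ is an entire solution
of~\eqref{fix} with $f=0$, then $q=(SB)^jS(Bq)$ for all $j$. The last
estimate, applied to $Bq$, gives $q=0$. The theorem is proved.

\medskip
{\it Corollary~2: For every polynomial $R$ with leading form $P$, and
in particular for $R=P-1$, the operator $q\mapsto P^*(\partial)(Rq)$
is a bijection of the space of entire functions. If $f$ has growth at
most of a given positive order and a given type, then so do $q$ and
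$v$ in~\eqref{fischer}.

Proof.} Injectivity is the uniqueness statement of Theorem~4. By
Theorem~3, every entire function has the form $P^*(\partial)f$ with
$f$ entire, and decomposing $f$ gives surjectivity. Finally,
$b_\alpha=0$ for $|\alpha|=k$, so~\eqref{growth} holds for every
$\kappa>1$.

\medskip
The same estimate yields division by an arbitrary holomorphic germ
vanishing at the origin, with $P$ as its lowest homogeneous part.

\medskip
{\bf Theorem~5:} {\it Let $R=P-\sum_{|\alpha|>k}b_\alpha z^\alpha$ be
a convergent power series. Then every convergent power series $f$ has
a unique decomposition~\eqref{fischer} with $q$ and $v$ convergent.

Proof.} We again solve~\eqref{fix}. Now the largest intermediate
degree in a nonzero term~\eqref{term} is
$M=m+\sum_i(|\alpha_i|-k)$, and $q'$ has degree $M-k$. Corollary~1
with $\epsilon=1/2$, together with~\eqref{norm1}, gives
$$
|q'|_\rho\le C\rho^{-k}|f_m|_{e\rho}
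\prod_{i=1}^jC^{|\alpha_i|+1}(e\rho)^{|\alpha_i|-k}.
$$
For small $\rho$ we have $\sum_m|f_m|_{e\rho}<\infty$ and
$\sum_\alpha|b_\alpha|C^{|\alpha|+1}(e\rho)^{|\alpha|-k}\le1/2$. Thus
$|(SB)^jSf|_\rho=O(2^{-j})$. Existence and uniqueness follow as in
the proof of Theorem~4.

\section{Concluding remarks}

For $P=z_1^k$, Theorem~3 gives the linear Cauchy-Kovalevskaya
theorem, and Theorem~5 gives Weierstrass division by a germ with
lowest part $z_1^k$. In these two results, therefore, a multiple
hyperplane can be replaced by any algebraic cone of codimension one.
Some restriction on the principal part in Theorem~3 is necessary,
since $\partial_1^2+\partial_2^2$ annihilates $z_1z_2$. Our proof gives
no numerical value for $\delta$. We also make no claim about
perturbing the operator and the divisor at the same time.

By Corollary~2, decomposition~\eqref{fischer} holds within the space
of entire functions of order at most two and minimal type, which is
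the star product algebra $E^{1/2}_{1/2}$ of~\cite{S}. The Fischer
pairing also puts the space of all entire functions in duality with
the test function space of entire functions of exponential type.
Transposing Corollary~2, we see that $R^*(\partial)P$ is an
automorphism of this test function space.

\section*{Appendix: Proof of Lemma~5}

The set $X$ lies in a complex algebraic set of dimension $j$. By
Noether normalization, the orthogonal projection onto a generic real
$j$-dimensional subspace has finite fibers on $X$. Since the
Grassmannian is compact, we can choose finitely many such projections
$\pi\colon\oR^d\to F_\pi$ so that, for every $j$-dimensional subspace
$T$, one of them satisfies $|\pi e|>|e|/2$ for all nonzero $e\in T$.

For each $\pi$, cylindrical decomposition gives a closed nowhere
dense semialgebraic set $Z_\pi\subset F_\pi$ with the following
property. Over each connected component of $F_\pi\setminus Z_\pi$, the
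set $X$ is a finite disjoint union of images of smooth semialgebraic
sections $\Gamma_i$ of $\pi$. We enlarge $Z_\pi$ by the boundaries of
the sets $\{\|D\Gamma_i\|<2\}$. We also add the sets given by
Lemma~3(b) for the finitely many functions listed in (c), extended by
zero. Then (a) and (c) hold for every connected component $\Omega$ of
the new complement. Put
$$
Y=\bigcup_\pi\bigl(X\cap\pi^{-1}(Z_\pi)\bigr).
$$
This set is closed, and $\dim Y<j$ because the fibers are finite.

Let $z$ and $r$ be as in the lemma, and choose $a\in X$ with
$a=z+o(r)$. Then $a\notin Y$, so $X$ is a smooth $j$-dimensional
manifold near $a$. Choose $\pi$ for its tangent space at $a$. Let
$\Omega$ be the component containing $\pi a$, and let $\Gamma_1$ be
the section through $a$. We have $\|D\Gamma_1\|<2$ at $\pi a$, and
hence on all of $\Omega$.

If $Z_\pi$ is nonempty, join $\pi a$ by a segment to a nearest point
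of $Z_\pi$. Along this segment $\Gamma_1$ is Lipschitz with constant
$2$, so it has a limit at the endpoint. Since $X$ is closed, the
limit belongs to $Y$. Therefore
$$
\dist(a,Y)\le2\dist(\pi a,Z_\pi)=2\dist(\pi a,F_\pi\setminus\Omega),
$$
and this is trivially true for empty $Z_\pi$. It follows that
$r=o(\dist(\pi z,F_\pi\setminus\Omega))$. Finally,
$\Gamma_1(\pi z)=a+o(r)=z+o(r)$ by the bound on $D\Gamma_1$. This
gives (b) and proves Lemma~5.

\end{document}
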